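\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newproof{pf}{Proof}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\vmax}{v_{\max}}
\newcommand{\qmin}{q_{\min}}
\newcommand{\Gmin}{\Gamma_{\min}}
\newcommand{\Lmin}{\Lambda_{\min}}
\newcommand{\hv}{\hat v}
\newcommand{\tq}{\tilde q}
\newcommand{\ep}{\varepsilon_{+}}
\newcommand{\en}{\varepsilon_{-}}

\begin{document}
\begin{frontmatter}

\title{A Short Proof of the Revenue Regret Bound for Multi--Slot Sponsored Search Auctions with Externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An auctioneer who sells $K$ slots to $N$ advertisers over $T$ rounds loses revenue while it learns the qualities of the ads. Gatti, Lazaric, Rocco and Trov\`o proved that, in the general cascade model, a truthful mechanism keeps this loss within $\tilde O(K^{4/3}N^{1/3}T^{2/3}/\qmin)$ of the VCG revenue, where $\qmin$ is the smallest quality. We give a short proof of their theorem, for the same mechanism and with no loss in the constants. The proof treats the estimated prices as the exact VCG prices of another auction, and compares the two auctions through their total revenue. When prices are non--negative, as they are in the factorized cascade model, it also removes the factor $1/\qmin$. The two revenue bounds for position--dependent externalities with unknown qualities follow from the same lemma.
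\end{abstract}

\begin{keyword}
Mechanism design, online learning, sponsored search auctions, cascade model.
\end{keyword}
\end{frontmatter}

\section{Introduction}

In a sponsored search auction, advertisers pay per click, so both the allocation and the prices depend on click probabilities. These have to be learned from users, without giving the advertisers a reason to misreport. The revenue lost with respect to a Vickrey--Clarke--Groves (VCG) auction that knows the probabilities is called the \emph{regret}.

The single--slot problem is studied in~\cite{DK} for revenue and in~\cite{BSS} for social welfare. In both cases the best regret of a deterministic truthful mechanism is of order $T^{2/3}$, up to logarithms. The mechanism of~\cite{DK} first explores and then runs a second--price auction on upper confidence bounds. Single--slot mechanisms of this kind are analyzed further in~\cite{FLZ}. A general way to obtain truthfulness in expectation by resampling the bids is given in~\cite{BKS}.

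With several slots, an ad affects the attention received by the ads below it, as described by the cascade model~\cite{KM,AFMP}. Learning in this model is considered in~\cite{GLT} and then by Gatti, Lazaric, Rocco and Trov\`o~\cite{GLRT}. The main theorem of~\cite{GLRT}, Theorem~10, bounds the regret under arbitrary position-- and ad--dependent externalities and confirms a rate conjectured in~\cite{GLT}.\footnote{Theorem numbers and all comparisons refer to the arXiv version of~\cite{GLRT}.} Its proof compares the true and the estimated payment of each advertiser. This calls for two lemmas on social welfare, one of them with the welfare rescaled by a ratio of qualities, and for a further decomposition of the terms left over after summing. We know of no simpler proof in the literature.

Our contributions are as follows.
\begin{itemize}
\item \emph{Cascade model}: we prove Theorem~10 of~\cite{GLRT} from one deterministic lemma and Hoeffding's inequality (Theorem~\ref{t:main}). The lemma takes a few lines, and the whole argument is in~\ref{a:main}.
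\item \emph{Smallest quality}: it is asked in~\cite{GLRT} whether the factor $1/\qmin$ is an artifact of the analysis. We show that it is whenever prices are non--negative.
\item \emph{Position--dependent cascade model}: the same lemma gives Theorems~1 and~8 of~\cite{GLRT} (Theorems~\ref{t:pd} and~\ref{t:pdl} below).
\end{itemize}

The ingredients are familiar. The use of optimistic estimates to protect revenue comes from~\cite{DK}. The expression of VCG revenue through leave--one--out welfares is standard, and seller regret is bounded through these welfares in~\cite{KGJS}, in a model without per--click payments. The invariance of per--click prices under a common rescaling of the estimates is also well known; see~\cite{Xie} for one slot. What we add is the way these facts are combined.

Section~\ref{s:prel} states the two outside results we use, and Section~\ref{s:model} defines the problem. Section~\ref{s:pd} treats position--dependent externalities, Section~\ref{s:pad} contains the main theorem, and Section~\ref{s:concl} concludes. Proofs are in the appendices.

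\section{Preliminaries}\label{s:prel}

\subsection{Economic Mechanisms}\label{s:bks}

The following is needed only for Theorem~\ref{t:pdl}. Let $y_i(u)$ be the click probability of advertiser $i$ when it bids $u$ and the other bids are fixed. Its \emph{Myerson payment} at bid $b$ is $b\,y_i(b)-\int_0^b y_i(u)\,du$. This is linear in $y_i$, and it is non--negative when $y_i$ is non--decreasing.

Given a monotone allocation rule and $\mu\in(0,1)$, the \emph{self--resampling} mechanism of~\cite{BKS} multiplies each bid by a random factor $\xi_i\in[0,1]$ before allocating. The factors are independent, their law does not depend on the bids, and $\Prob[\xi_i=1]=1-\mu$. A click costs the original bid if $\xi_i=1$, and $1-1/\mu$ times that bid otherwise. It is proved in~\cite{BKS} that the expected payments are the Myerson payments of the resulting randomized rule.

\subsection{Concentration}

Hoeffding's inequality~\cite{H} states that if $X_1,\dots,X_k$ are independent, with common mean $q$ and $X_t\in[0,h_t]$, then their average $\bar X$ satisfies
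\[
\Prob[\bar X-q>s],\ \Prob[q-\bar X>s]\ \le\ \exp\Big(-\frac{2k^2s^2}{\sum_t h_t^2}\Big)\qquad(s>0).
\]

\section{Problem statement}\label{s:model}

\subsection{Sponsored search auction model}

There are $N$ ads and $K<N$ slots. Ad $i$ has a bid $\hv_i\in[0,\vmax]$ and a quality $q_i\in[0,1]$, the probability of a click once the ad is seen. We write $\qmin=\min_i q_i$.

An allocation $\theta$ fills the slots with $K$ distinct ads. The user sees the first slot and, having seen ad $i$ in slot $m$, goes on with probability $\gamma_{m,i}$. Let $x_i(\theta)$ be the probability that ad $i$ is seen. It is the product of the $\gamma$'s of the slots above the ad, or $0$ if the ad is not displayed. In particular,
\begin{equation}\label{e:mass}
x_i(\theta)\ge0,\qquad \sum_i x_i(\theta)\le K.
\end{equation}
Let $\Gmin$ be the least value of $x_i(\theta)$ over all allocations and displayed ads. As in~\cite{GLRT}, we need $\Gmin>0$.

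\subsection{Mechanism design problem}

For any vector $z\ge0$ of qualities, true or estimated, define
\[
W(z)=\max_\theta\sum_j x_j(\theta)z_j\hv_j ,
\]
and let $W_{-i}(z)$ be the same maximum over the allocations that do not display ad $i$. For $z$ with positive entries, the \emph{auction run on $z$} chooses any maximizer $\theta$. Write $S$ for its set of $K$ displayed ads and $x_i=x_i(\theta)$. Each $i\in S$ pays the price per click
\begin{equation}\label{e:price}
P_i=\hv_i-\frac{W(z)-W_{-i}(z)}{x_iz_i}.
\end{equation}
This is the weighted VCG price of~\cite{GLRT}. Clearly $W_{-i}(z)\le W(z)$, with equality for $i\notin S$. Hence $P_i\le\vmax$. Multiplying $z$ by a positive constant changes neither the maximizers nor the prices.

The VCG revenue of an auction whose true qualities are $z$ is
\begin{equation}\label{e:rev}
\Rev(z)=W(z)-\sum_{i=1}^N\big(W(z)-W_{-i}(z)\big).
\end{equation}
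By~(\ref{e:price}), for positive $z$ it equals $\sum_{i\in S}x_iz_iP_i$. Since clicks follow $q$, the auction run on $z$ actually earns $\sum_{i\in S}x_iq_iP_i$ in expectation. Its \emph{per--round regret} is
\[
r(z)=\Rev(q)-\sum_{i\in S}x_iq_iP_i .
\]

\subsection{Online learning mechanism design problem}

The mechanisms of~\cite{GLRT} that learn $q$ have two phases. Their incentive properties are established there, and we leave the mechanisms unchanged.

\paragraph{Exploration phase} For $\tau\le T$ rounds, ads are displayed for free according to a fixed schedule $\theta_1,\dots,\theta_\tau$. If $B_i$ is the set of rounds in which ad $i$ is displayed, its estimate is
\[
\tq_i=\frac1{|B_i|}\sum_{t\in B_i}\frac{click_i(t)}{x_i(\theta_t)} .
\]
The summands are independent, have mean $q_i$, and lie in $[0,1/x_i(\theta_t)]$. The \emph{cyclic schedule} rotates the list of ads by one position per round, so each ad visits each slot $\lfloor\tau/N\rfloor$ or $\lceil\tau/N\rceil$ times.

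\paragraph{Exploitation phase} In the remaining rounds the auction is run on $z_i=\tq_i+\eta$. The bonus $\eta>0$ depends on a parameter $\delta\in(0,1]$.

\medskip
The regret $R_T$ is the expected total shortfall in revenue with respect to VCG. An exploration round costs $\Rev(q)\le W(q)\le K\vmax$, so
\begin{equation}\label{e:global}
R_T\le\tau K\vmax+(T-\tau)\,\E[r(z)].
\end{equation}
All our bounds on $r(z)$ hold for every bid profile at once. They therefore remain valid if bids change between rounds.

\section{Learning with Position--Dependent Externalities}\label{s:pd}

Here slot $m$ is seen with probability $\Lambda_m$ whatever the ads, where $1=\Lambda_1\ge\dots\ge\Lambda_K=\Lmin>0$ and $\Lambda_{K+1}=0$. Exploration follows the cyclic schedule. We take $\tau\ge N$, so that the schedule completes a cycle; a shorter run can leave an ad without samples.

\subsection{Unknown qualities}

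The mechanism A--VCG1 knows the $\Lambda_m$ and uses
\[
\eta=\sqrt{\Big(\sum_{m=1}^K\Lambda_m^{-2}\Big)\frac{2N}{K^2\tau}\log\frac{2N}\delta}.
\]

\begin{theorem}[{\cite[Theorem~1]{GLRT}}]\label{t:pd}
The regret of A--VCG1 satisfies
\[
R_T\le\vmax\Big(\sum_{m=1}^K\Lambda_m\Big)\big[2(T-\tau)\eta+\tau+\delta T\big].
\]
If $\delta=(N/(KT))^{1/3}$ and $\tau=\lceil\tau_0\rceil$, where $\tau_0^3=2NT^2\log(N/\delta)/(K\Lmin^2)$, then $R_T\le4\vmax K\tau_0=\tilde O(K^{2/3}N^{1/3}T^{2/3})$.
\end{theorem}

\subsection{Unknown qualities and prominences}

The mechanism A--VCG3 does not know the $\Lambda_m$. It computes $\tq_i$ from the first slot only and uses $\eta=\sqrt{(N/\tau)\log(2N/\delta)}$. It then applies self--resampling to the rule that sorts the ads by $z_i\hv_i$.

\begin{theorem}[{cf.~\cite[Theorem~8]{GLRT}}]\label{t:pdl}
The regret of A--VCG3 satisfies
\[
R_T\le\vmax K\big[(T-\tau)(2\eta+N\mu)+\tau+\delta T\big].
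\]
If $\delta=(N/T)^{1/3}$, $\mu=\delta/N$ and $\tau=\lceil\tau_0\rceil$, where $\tau_0^3=NT^2\log(2N/\delta)$, then $R_T\le6\vmax K\tau_0=\tilde O(KN^{1/3}T^{2/3})$.
\end{theorem}

The first bound has $N\mu$ where~\cite{GLRT} has $2N\mu$.

\section{Learning with Position-- and Ad--Dependent Externalities}\label{s:pad}

Now the $\gamma_{m,i}$ are arbitrary and known, and the qualities are unknown. The mechanism PAD--A--VCG uses
\begin{equation}\label{e:eta}
\eta=\frac1{\Gmin}\sqrt{\frac{NL}{2K\tau}},\qquad L=\log\frac N\delta .
\end{equation}
We allow any schedule with $|B_i|\ge K\tau/(2N)$ for all $i$. This covers the schedules with $|B_i|=\lfloor K\tau/N\rfloor\ge1$ assumed in~\cite{GLRT}, and the cyclic schedule with $\tau\ge N$. Put $\kappa=2+2/\log N$, and note that $\kappa<5$.

\begin{theorem}[Main theorem]\label{t:main}
For every $\delta\in(0,1]$ and $1\le\tau\le T$, the regret of PAD--A--VCG satisfies
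\begin{equation}\label{e:main}
R_T\le\vmax K\Big[\frac{2\kappa K}{\qmin}(T-\tau)\eta+\tau\Big].
\end{equation}
If the prices~(\ref{e:price}) are always non--negative, then
\begin{equation}\label{e:main2}
R_T\le\vmax K\big[5K(T-\tau)\eta+\tau\big].
\end{equation}
Let $\beta=25/(2\Gmin^2)$ and $T\ge\beta KN$. By setting $\tau=\min\{T,\lceil\tau_0\rceil\}$, where $\tau_0^3=\beta KNT^2L$, we obtain
\begin{equation}\label{e:tuned}
R_T\le\frac{4\vmax}{\qmin}\,\beta^{1/3}K^{4/3}N^{1/3}T^{2/3}L^{1/3}.
\end{equation}
With non--negative prices, $4/\qmin$ can be replaced by $3$.
\end{theorem}

\textit{Remark 1 (The bound).} Theorem~\ref{t:main} contains Theorem~10 of~\cite{GLRT}. The choice $\delta=(\beta KN/T)^{1/3}$ made there turns~(\ref{e:tuned}) into exactly the final bound of that theorem. Its untuned bound has the form~(\ref{e:main}) with an extra term $\delta T$ in the bracket. In place of $2\kappa K$, the proof there has $10K$ and the statement has $6n$, with $n$ the number of ads. Our coefficient is below both: $\kappa<5$, and $\log N\ge2(N-1)/(N+1)$ gives $2\kappa(N-1)\le6N$.

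\textit{Remark 2 (Parameters).} Since the term $\delta T$ is gone, one may take $\delta=1$. Then $L=\log N$, and the bound has no factor $\log T$.

\textit{Remark 3 (The sign of the prices).} A price $P_i$ is non--negative exactly when the other ads can do at least as well without ad $i$ as they do in the chosen allocation. This holds in the factorized model $\gamma_{m,i}=\lambda_mc_i$, because deleting an ad and moving the later ones up only removes factors from their probabilities of being seen. It also holds for arbitrary $\gamma_{m,i}$ if $W_{-i}$ is defined by setting the bid of $i$ to zero, and our proof applies unchanged to that convention.

It can fail under the definition of~\cite{GLRT}, which we follow. Take $K=3$, $N=4$, all $z_i\hv_i=1$, $\gamma_{1,j}=1/4$ for $j\ne1$, and all other $\gamma$'s equal to $1$. Then $W=3$ and $W_{-1}=3/2$, so $P_1<0$. The proof in~\cite{GLRT} bounds the regret of a round by $K\vmax$ when the confidence intervals fail, which presumes non--negative revenue. Bound~(\ref{e:main}) does not need this assumption.

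\textit{(Comments to the proof).} We pass from the revenue actually earned to $\Rev(z)$, and then from $\Rev(z)$ to $\Rev(q)$. In the first step the allocation and the prices stay fixed and only the click probabilities change, so we never divide by a quality. In the second step no individual payment appears, only optimal welfares. If prices are non--negative and $|\tq_i-q_i|\le\eta$ for all $i$, these two steps (Lemma~\ref{l:key}) give $r(z)\le2K^2\vmax\eta$. They replace the two lemmas and the decompositions that lead to $10K^2\vmax\eta/\qmin$ in~\cite{GLRT}. The rest of our proof takes expectations and deals with negative prices.

\section{Conclusions and Future Work}\label{s:concl}

The revenue bounds of~\cite{GLRT} for unknown qualities reduce to a stability property of VCG revenue. That property uses only~(\ref{e:mass}) and the fact that $K$ ads are displayed, so it holds for any known model of how ads share the user's attention. We have not revisited the lower bounds or the social welfare bounds of~\cite{GLRT}. Our argument also leaves open whether the exponent of $K$ in~(\ref{e:tuned}) can be reduced by exploiting the product structure of the cascade model.

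\begin{thebibliography}{99}
\bibitem{DK} N.~Devanur, S.~Kakade, The price of truthfulness for pay--per--click auctions, in: ACM EC, 2009.
\bibitem{BSS} M.~Babaioff, Y.~Sharma, A.~Slivkins, Characterizing truthful multi--armed bandit mechanisms, in: ACM EC, 2009. arXiv:0812.2291.
\bibitem{FLZ} Z.~Feng, C.~Liaw, Z.~Zhou, Improved online learning algorithms for CTR prediction in ad auctions, in: ICML, 2023. arXiv:2403.00845.
\bibitem{BKS} M.~Babaioff, R.~Kleinberg, A.~Slivkins, Truthful mechanisms with implicit payment computation, Journal of the ACM 62 (2015). arXiv:1004.3630.
\bibitem{KM} D.~Kempe, M.~Mahdian, A cascade model for externalities in sponsored search, in: WINE, 2008.
\bibitem{AFMP} G.~Aggarwal, J.~Feldman, S.~Muthukrishnan, M.~P\'al, Sponsored search auctions with Markovian users, in: WINE, 2008.
\bibitem{GLT} N.~Gatti, A.~Lazaric, F.~Trov\`o, A truthful learning mechanism for contextual multi--slot sponsored search auctions with externalities, in: ACM EC, 2012.
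\bibitem{GLRT} N.~Gatti, A.~Lazaric, M.~Rocco, F.~Trov\`o, Truthful learning mechanisms for multi--slot sponsored search auctions with externalities, arXiv:1405.2484, 2014. Journal version: Artificial Intelligence 227 (2015) 93--139.
\bibitem{KGJS} K.~Kandasamy, J.~Gonzalez, M.~Jordan, I.~Stoica, VCG mechanism design with unknown agent values under stochastic bandit feedback, Journal of Machine Learning Research 24 (2023). arXiv:2004.08924.
\bibitem{Xie} D.~Xie, Beyond pointwise calibration: how relative CTR errors shape ad auction outcomes, arXiv:2612.05056, 2026.
\bibitem{H} W.~Hoeffding, Probability inequalities for sums of bounded random variables, Journal of the American Statistical Association 58 (1963) 13--30.
\end{thebibliography}

\appendix

\section{Proof of Revenue Regret in Theorem~\ref{t:main}}\label{a:main}

We begin with the lemma on which all three theorems rest.

\begin{lemma}\label{l:key}
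Let $z$ be positive, and let $\ep,\en\ge0$ satisfy $-\en\le z_i-q_i\le\ep$ for all $i$. If the prices of the auction run on $z$ are non--negative, or if $\en=0$, then
\[
r(z)\ \le\ \Rev(q)-\Rev(z)+\vmax\ep\sum_{i\in S}x_i\ \le\ K^2\vmax(\ep+\en).
\]
\end{lemma}

\begin{pf}
Under either hypothesis, $P_i\le\vmax$ gives $(z_i-q_i)P_i\le\vmax\ep$. The first inequality follows, because
\[
r(z)=\Rev(q)-\Rev(z)+\sum_{i\in S}x_i(z_i-q_i)P_i .
\]
Next, keep only the $K$ terms $i\in S$ of the sum in~(\ref{e:rev}). The discarded terms vanish at $z$ and are non--negative at $q$. Hence
\begin{align*}
\Rev(q)-\Rev(z)&\le\sum_{i\in S}\big(W_{-i}(q)-W_{-i}(z)\big)+(K-1)\big(W(z)-W(q)\big)\\
&\le K\cdot K\vmax\en+(K-1)\cdot K\vmax\ep .
\end{align*}
The last step holds because, by~(\ref{e:mass}), passing from $q$ to $z$ lowers the welfare of any allocation by at most $K\vmax\en$ and raises it by at most $K\vmax\ep$. Adding $\vmax\ep\sum_ix_i\le K\vmax\ep$ gives the second inequality.\qed
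\end{pf}

\begin{pf}\textit{(Theorem~\ref{t:main})}

\noindent\textbf{Step 1: estimation error.} Define
\[
U=\max\{\eta,\ \max_i(\tq_i-q_i)\},\qquad D=\max\{\eta,\ \max_i(q_i-\tq_i)\}.
\]
By~(\ref{e:eta}), $2|B_i|\Gmin^2\ge L/(2\eta^2)$. For $u\ge1$, Hoeffding's inequality and a union bound give $\Prob[U^2>2\eta^2u]\le Ne^{-Lu}\le N^{1-u}$, and the same holds for $D$. Therefore
\begin{equation}\label{e:mom}
\E[U^2],\ \E[D^2]\ \le\ 2\eta^2\Big(1+\int_1^\infty N^{1-u}\,du\Big)=\kappa\eta^2 .
\end{equation}

\noindent\textbf{Step 2: exploitation regret with non--negative prices.} Lemma~\ref{l:key} applies with $\ep=U+\eta$ and $\en=D-\eta$. With~(\ref{e:mom}) it gives
\[
\E[r(z)]\le K^2\vmax\,\E[U+D]\le2\sqrt\kappa\,K^2\vmax\eta\le5K^2\vmax\eta .
\]
Substituting in~(\ref{e:global}) proves~(\ref{e:main2}).

\medskip\noindent\textbf{Step 3: exploitation regret with arbitrary prices.} We may assume $\qmin>0$. Let $\rho=\max\{1,\max_iq_i/z_i\}$, so that $\rho z\ge q$. Rescaling does not change the auction, so $r(z)=r(\rho z)$.

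From $q_i\le\tq_i+D\le(D/\eta)z_i$ we get $\rho\le D/\eta$. From $q_i-z_i\le D-\eta$ we get $1-1/\rho\le(D-\eta)/\qmin$. Thus, for every $j$,
\[
0\le\rho z_j-q_j=\rho\big[(z_j-q_j)+(1-1/\rho)q_j\big]\le\frac D\eta\Big[U+\eta+\frac{D-\eta}{\qmin}\Big]\le\frac{D(U+D)}{\eta\,\qmin}.
\]
Apply Lemma~\ref{l:key} to $\rho z$ with $\en=0$. By~(\ref{e:mom}) and Cauchy--Schwarz, $\E[D(U+D)]\le2\kappa\eta^2$, so $\E[r(z)]\le2\kappa K^2\vmax\eta/\qmin$. Substituting in~(\ref{e:global}) proves~(\ref{e:main}).

\medskip\noindent\textbf{Step 4: parameters.} Since $T\ge\beta KN$ and $L\ge\log2$, we have $\tau_0\ge N$. Hence $N\le\tau\le2\tau_0$. Either $\tau=T$, or $\tau\ge\tau_0$ and $5KT\eta=\tau_0^{3/2}\tau^{-1/2}\le\tau_0$. In both cases $5K(T-\tau)\eta\le\tau_0$. The bracket in~(\ref{e:main}) is then at most $4\tau_0/\qmin$, and the one in~(\ref{e:main2}) is at most $3\tau_0$.\qed
\end{pf}

\section{Proof of Revenue Regret in Theorem~\ref{t:pd}}\label{a:pd}

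\begin{pf}
\textbf{Step 1: exploitation regret.} Let $b_{(1)}\ge\dots\ge b_{(N)}$ be the sorted values $z_i\hv_i$. Deleting the ad $i$ in slot $m$ moves every later ad up by one position, so $x_iz_iP_i=\sum_{l=m}^K(\Lambda_l-\Lambda_{l+1})b_{(l+1)}$. Hence prices are non--negative and $\Rev$ is non--decreasing in $z$. If $|\tq_i-q_i|\le\eta$ for all $i$, then $0\le z_i-q_i\le2\eta$, and the first inequality of Lemma~\ref{l:key} gives
\begin{equation}\label{e:pd}
r(z)\le2\eta\,\vmax\sum_m\Lambda_m .
\end{equation}

\noindent\textbf{Step 2: global regret.} With $k=\lfloor\tau/N\rfloor\ge1$, the cyclic schedule satisfies
\[
\frac1{|B_i|^2}\sum_{t\in B_i}x_i(\theta_t)^{-2}\le\frac{k+1}{K^2k^2}\sum_m\Lambda_m^{-2}\le\frac{4N}{K^2\tau}\sum_m\Lambda_m^{-2}.
\]
By Hoeffding's inequality and a union bound,~(\ref{e:pd}) fails with probability at most $\delta$. Every round, in either phase, costs at most $\Rev(q)\le\vmax\sum_m\Lambda_m$. This proves the first bound.

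\medskip\noindent\textbf{Step 3: parameters.} Let $L=\log(N/\delta)$. Then $2T\eta\le\tau_0(2+L^{-1}\log2)$ and $\delta T\le\tau_0(2L)^{-1/3}$. Also $2\tau\eta\ge1$, so $\tau-2\tau\eta\le\tau_0$. If $L\ge2$, these three quantities add up to at most $4\tau_0$. If $L<2$, then $\tau_0\ge\delta T>2e^{-2}T>T/4$, and the trivial bound $R_T\le\vmax KT$ suffices.\qed
\end{pf}

\section{Proof of Revenue Regret in Theorem~\ref{t:pdl}}

\begin{pf}
\textbf{Step 1: the cost of resampling.} Fix $z$. By Section~\ref{s:bks} and linearity, the expected payments are the average over $\xi$ of the Myerson payments of the rule that sorts by $z_i\xi_i\hv_i$. Each of these rules is monotone, so its payments are non--negative.

With probability at least $1-N\mu$, all $\xi_i$ equal $1$. In that case the Myerson payment of a displayed ad $i$ is $x_iq_iP_i$. Indeed, as a function of its bid $u$, $W(z)$ is piecewise linear with slope $z_ix_i(u)$ and equals $W_{-i}(z)$ at $u=0$. So $W(z)-W_{-i}(z)=z_i\int_0^{\hv_i}x_i(u)\,du$, and the claim follows from~(\ref{e:price}).

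Since $\sum_{i\in S}x_iq_iP_i\le K\vmax$, an exploitation round costs at most $r(z)+N\mu K\vmax$. It also never costs more than $K\vmax$.

\medskip\noindent\textbf{Step 2: global regret and parameters.} Each ad has at least $\tau/(2N)$ samples from the first slot. By Hoeffding's inequality, all errors are at most $\eta$ with probability at least $1-\delta$, and then~(\ref{e:pd}) holds. This proves the first bound. For the stated parameters, $2T\eta\le2\tau_0$, $\tau\le2\tau_0$ and $N\mu T=\delta T\le\tau_0$, which gives the second.\qed
\end{pf}

\end{document}
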